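# Simultaneous optimality in Wyner–Ziv coding over Gaussian broadcast channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Gaussian source is broadcast over a Gaussian channel to receivers that have side information. Nayak, Tuncel and Gündüz gave a sufficient condition for all receivers to attain their point-to-point optimal distortions at once, and Gao and Tuncel weakened it. We give the necessary and sufficient condition, for any number of receivers and any bandwidth ratio. We also determine exactly how well better receivers can do when one receiver is served optimally. Without side information, we obtain both endpoints of the bandwidth-expansion tradeoff of Reznic, Feder and Zamir, and we improve their achievable curve at every point but one. The code uses its digital layer to select random rotations of its analog layer. The converse shows that every optimal encoder is asymptotically affine on the scale of the decoder's uncertainty.

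## 1. The problem and previous results

The source is $X\sim\mathcal N(0,I_n)$. The encoder sends $U=U(X)\in\mathbb R^m$, where $m=\kappa n$ and $E|U|^2\le mP$. A receiver with parameters $(s,b)$ observes
$$O_{s,b}=(Y,V)=(\sqrt s\,X+N,\ \sqrt b\,U+N'),$$
with independent standard Gaussian noises.

There are $K$ receivers, with $s_k\ge0$ and $b_k>0$. A tuple $(D_k)$ is *achievable* if some sequence of codes has $\limsup_n \frac1nE|X-\hat X_k|^2\le D_k$ for all $k$. This is the quadratic Gaussian problem of [1], whose parameters are $\mathbf N_k=1/(1+s_k)$ and $\mathbf W_k=1/b_k$.

The point-to-point bound is
$$D_k\ge D_k^*:=\frac1{(1+s_k)(1+Pb_k)^\kappa}.$$
Put
$$L_k=\frac1{D_k^*}-s_k=1+\frac{(1+P/\mathbf W_k)^\kappa-1}{\mathbf N_k},\qquad \theta=\min(\kappa,1).$$
Thus $L_k-1$ is the "combined quality" of [1]. Logarithms are natural.

The best previous results known to me are the following.

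* **Simultaneous optimality.** Nayak, Tuncel and Gündüz [1] achieve $(D_1^*,\dots,D_K^*)$ when all $L_k$ are equal. For $K=2$, $\kappa=1$ and $\mathbf W_1>\mathbf W_2$, Gao and Tuncel [2], building on [3], achieve it when
$$\mathbf N_1\mathbf W_1\ge \mathbf N_2\mathbf W_2,\qquad (P+\mathbf W_1)\mathbf N_1\le (P+\mathbf W_2)\mathbf N_2.\tag{1}$$
* **No side information and $\kappa\neq1$.** The best codes are the hybrid codes of Shamai–Verdú–Zamir [4], Mittal–Phamdo [5], Reznic–Feder–Zamir [6] and Prabhakaran–Puri–Ramchandran [7].
* **Outer bounds.** The bound of [6] was extended in [8–10], and [10] includes side information. For $\kappa>1$ without side information, the bound of [6] leaves a gap at both ends of the tradeoff. For $\kappa<1$, Yu, Li and Li [11] report that no nontrivial outer bound was known.

## 2. New results

**Theorem 1 (simultaneous optimality).** If $\kappa\ge1$, then $(D_1^*,\dots,D_K^*)$ is achievable if and only if there is $\tau\in[0,\kappa P]$ such that
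$$\frac{L_k}{1+\tau b_k}\quad\text{does not depend on }k.$$
If $\kappa<1$, it is achievable if and only if all $L_k$ are equal.

The condition of [1] is the case $\tau=0$. In the setting of (1), Theorem 1 reads
$$\mathbf N_1\mathbf W_1\ge \mathbf N_2\mathbf W_2,\qquad (P+\mathbf W_1)\mathbf N_1(1-\mathbf N_2)\le (P+\mathbf W_2)\mathbf N_2(1-\mathbf N_1).$$
This is strictly weaker than (1). For example, it holds for $P=1$, $(\mathbf W_1,\mathbf W_2)=(3,1)$ and $(\mathbf N_1,\mathbf N_2)=(\frac13,\frac12)$, where (1) fails.

**Theorem 2 (one receiver optimal).** Define
$$\tau_*=\frac1\theta\min\Big\{\kappa P,\frac{L_1-1}{b_1}\Big\},\qquad \bar L(b)=L_1\frac{1+\tau_*b}{1+\tau_*b_1},$$
$$D^\circ(s,b)=\frac{\theta}{s+\bar L(b)}+\frac{1-\theta}{s+L_1}.$$
If an achievable tuple has $D_1=D_1^*$, then $D_k\ge D^\circ(s_k,b_k)$ for every $k$ with $b_k\ge b_1$. One sequence of codes attains $D_1^*$ and attains this bound at all receivers with $b_k\ge b_1$ and $s_k\ge s_1$.

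For $\kappa\ge1$ we have $L_k\ge(1+Pb_k)^\kappa\ge1+\kappa Pb_k$, so $\tau_*=\kappa P$. Without side information, the earlier hybrid codes (see [7]) give the same formula with $\tau_*$ divided by $\max(\kappa,1/\kappa)$. They are therefore strictly suboptimal at this endpoint for every $\kappa\ne1$.

**Theorem 3 (two receivers).** Let $K=2$ and $b_1<b_2$.

(a) If $L_2<L_1$, the achievable region is exactly
$$D_1\ge D_1^*,\qquad D_2\ge D_2^*,\qquad D_1\big(1+(s_1-s_2)D_2\big)\ge D_2^*.$$
It is attained by the layered scheme of [1].

(b) If $\kappa\ge1$ and $L_1\le L_2\le\bar L(b_2)$, the region is exactly $D_1\ge D_1^*$, $D_2\ge D_2^*$.

(c) If $\kappa\ge1$ and $L_2>\bar L(b_2)$, the least $D_2$ compatible with $D_1=D_1^*$ is $1/(s_2+\bar L(b_2))$.

Part (a) is a short consequence of [1] and Costa's inequality, included to complete the picture. When $\kappa=1$ and $s_2=0$, parts (a) and (b) cover all parameters.

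**Theorem 4 (bandwidth expansion).** Let $K=2$, $s_1=s_2=0$, $\kappa>1$ and $b_1<b_2$. For $p\in[0,P]$ and $\tau=\kappa P-(\kappa-1)p$, the pair
$$D_1=D_1^*(1+pb_1)^{\kappa-1},\qquad D_2=D_1^*\,\frac{1+\tau b_1}{1+\tau b_2}\Big(\frac{1+pb_1}{1+pb_2}\Big)^{\kappa-1}\tag{2}$$
is achievable. Both endpoints are optimal:
$$D_1=D_1^*\ \Rightarrow\ D_2\ge D_1^*\frac{1+\kappa Pb_1}{1+\kappa Pb_2},\qquad\quad D_2=D_2^*\ \Rightarrow\ D_1\ge\frac1{1+Pb_1}.$$

The achievable curve of [6] is (2) with $\tau=P$, which is strictly worse for every $p<P$. For example, take $\kappa=2$, $P=b_1=1$, $b_2=10$ and $D_1=D_1^*=1/4$. The bounds of [6] place the least $D_2$ between $1/31$ and $1/22$. The exact value is $1/28$.

## 3. A hybrid code with random rotations

As in [5], we send a quantization error in analog form, and the overall architecture is that of hybrid coding [12]. The new ingredient is that each digital codeword carries its own rotations of the source and channel spaces. Until the codeword is decoded, the analog part looks isotropic and uncorrelated with the side information.

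**Proposition 5.** Let $c,c'>0$ and $\tau,p\ge0$ satisfy
$$\frac\theta c+\frac{1-\theta}{c'}\le1,\qquad \theta\tau+(\kappa-\theta)p\le\kappa P.\tag{3}$$
Put $a_k=s_k+c(1+\tau b_k)$ and $a_k'=s_k+c'$. Suppose that for all $k$,
$$a_k^\theta\,(a_k')^{1-\theta}(1+pb_k)^{\kappa-\theta}\le 1/D_k^*.\tag{4}$$
Then the tuple $D_k=\theta/a_k+(1-\theta)/a_k'$ is achievable. If $\kappa>1$, the distortion of one chosen receiver $j$ can also be divided by $(1+pb_j)^{\kappa-1}$.

We use the following consequence of the conditional Poisson matching lemma of Li and Anantharam [13, Lemma 2].

> Let $(\Xi,T,O)$ have a joint law with $P_{T|\Xi}\ll P_T$, and let $Q_{T|O}\ll P_T$ be any kernel. Using shared randomness independent of $\Xi$, an encoder that sees $\Xi$ can select $T\sim P_{T|\Xi}$. A decoder that then sees $O\sim P_{O|\Xi,T}$ recovers $T$ with error probability at most $E\min(1,\rho)$, where $\rho=(dP_{T|\Xi}/dQ_{T|O})(T)$. The encoder does not depend on $Q$.

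*Proof of Proposition 5.* Fix $P'>P$ and put $\ell=\theta n=\min(m,n)$.

**A reference model.** Take the following independent variables:

* Haar-distributed orthogonal matrices $R\in \mathrm O(n)$ and $R'\in \mathrm O(m)$;
* $G=(G_1,G_2)$, with $G_1\sim\mathcal N(0,I_\ell/c)$ and $G_2\sim\mathcal N(0,I_{n-\ell}/c')$;
* $U_r\sim\mathcal N(0,pI_{m-\ell})$;
* centered isotropic Gaussian vectors $T_X\in\mathbb R^n$ and $T_U\in\mathbb R^m$.

Set $T=(R,R',T_X,T_U)$ and
$$\tilde X=T_X+RG,\qquad U=T_U+R'(\sqrt{c\tau}\,G_1,\ U_r).\tag{5}$$
By (3), the variances of $T_X$ and $T_U$ can be chosen so that $E|\tilde X|^2=n$ and $E|U|^2=mP'$.

Write $\pi(\cdot|T)$ and $\pi(\cdot)$ for the conditional and marginal densities of $\tilde X$. For a receiver $(s,b)$, write $q(\cdot|T)$ and $q(\cdot)$ for those of $(\sqrt s\tilde X+N,\sqrt bU+N')$.

**Encoding.** If $\kappa\ge1$, then $\tilde X$ is standard Gaussian and we take $\tilde X=X$. If $\kappa<1$, the law of $\tilde X$ is rotation invariant and $|\tilde X|/\sqrt n\to1$ in $L^2$. We then obtain $\tilde X$ by rescaling $X$ to an independent radius with the correct law. In both cases $E|X-\tilde X|^2=o(n)$.

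With $\Xi=(X,\tilde X)$, the encoder selects $T\sim P_{T|\tilde X}$ and computes $G=R^\top(\tilde X-T_X)$. Then $(T,G)$ has its reference law.

The encoder sends $U$ as in (5), with one change when $\kappa>1$. In that case $U_r$ is the output of a point-to-point code for $G$ over $m-n$ uses of channel $j$, designed for side information of signal-to-noise parameter $s_j+c\tau b_j$. We use a Gaussian Wyner–Ziv code [14] followed by a channel code with $|U_r|^2=(m-n)p$. Its distortion tends to $a_j^{-1}(1+pb_j)^{-(\kappa-1)}$.

**Decoding $T$.** Fix a receiver and drop its index. It uses the kernel $Q(dt|y,v)=q(y,v|t)P_T(dt)/q(y,v)$, so
$$\rho=\frac{\pi(\tilde X|T)}{\pi(\tilde X)}\cdot\frac{q(Y,V)}{q(Y,V|T)}.$$
In the next three estimates, the $o(n)$ terms are in probability.

First, let $\varphi$ be the standard Gaussian density. The event $\pi(\tilde X)\le e^{-\delta n}\varphi(\tilde X)$ has probability at most $e^{-\delta n}$. Hence
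$$\log\frac{\pi(\tilde X|T)}{\pi(\tilde X)}\le\frac n2\log\big(c^\theta (c')^{1-\theta}\big)+o(n).\tag{6}$$

Second, subtract the means and undo the rotations. Then $q(\cdot|T)$ is a product of $\ell$ bivariate Gaussians with covariance determinant $a/c$, of $n-\ell$ Gaussians with variance $a'/c'$, and of $m-\ell$ Gaussians with variance $1+pb$. At the actual $(Y,V)$, its quadratic form is $n+m+o(n)$. This follows from the law of large numbers, $|X-\tilde X|^2=o(n)$ and $|U_r|^2=(m-\ell)p$. Therefore
$$-\log q(Y,V|T)=\frac{n+m}2\log 2\pi e+\frac n2\log\Big[\Big(\frac ac\Big)^\theta\Big(\frac{a'}{c'}\Big)^{1-\theta}(1+pb)^{\kappa-\theta}\Big]+o(n).\tag{7}$$

Third, because of the Haar rotations, $q(y,v)$ depends only on $|y|$ and $|v|$. In the reference model, given $(\tilde X,U)$, the two squared norms are independent noncentral chi-square variables. For $n,m\ge3$, each is a $\chi^2_2$ variable plus an independent variable, so each has density at most $1/2$. Polar coordinates give
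$$q(y,v)\le\frac1{4\,\omega_n(|y|^2)\,\omega_m(|v|^2)},\qquad \omega_d(t)=\frac{\pi^{d/2}t^{d/2-1}}{\Gamma(d/2)}.$$
In the actual system, $|Y|^2/n\to1+s$ and $|V|^2/m\to1+P'b$. By Stirling's formula,
$$\log q(Y,V)\le-\frac{n+m}2\log2\pi e-\frac n2\log\big[(1+s)(1+P'b)^\kappa\big]+o(n).\tag{8}$$

Add (6)–(8) and use (4) and $P'>P$. This gives $\rho\to0$ in probability, so every receiver recovers $T$ with probability tending to one.

**Reconstruction.** Knowing $T$, a receiver estimates $G_1$ and $G_2$ linearly, with limiting per-coordinate errors $1/a$ and $1/a'$. Receiver $j$ uses its Wyner–Ziv decoder instead. The output is $T_X+R\hat G$, projected onto the ball of radius $2\sqrt n$. With this projection, decoding errors and the event $|X|>2\sqrt n$ contribute only $o(n)$ to the expected squared error.

The vector of power and distortions of this randomized code lies in the convex hull of the vectors of deterministic codes. Time sharing therefore removes the randomness. Time sharing with silence reduces the power from $P'$ to $P$, at a cost that vanishes as $P'\downarrow P$. ∎

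## 4. Trading channel quality for side information

In the converses we may assume that $U$ is bounded for each $n$. Indeed, for fixed $n$, first clip the decoders at a large radius, and then replace $U$ by $U1_{\{|U|\le M\}}$ with $M$ large. This does not increase the power, and it changes the $K$ distortions arbitrarily little.

Let $Z=(X,U)$, and let $C=\operatorname{Cov}(Z|O_{s,b})$ have blocks $C_X,C_{XU},C_{UX},C_U$. Define the following functions of $(s,b)$:
$$f=\tfrac2nI(X;O_{s,b}),\qquad\Phi=e^f,\qquad x=\tfrac1nE\operatorname{tr}C_X,\qquad u=\tfrac1nE\operatorname{tr}C_U.$$
We add a subscript $n$ when needed. Here $x\le1$ is the least distortion at $(s,b)$ for the given encoder, and $u\le\kappa P$. By sufficiency, several observations with independent noises are equivalent to one observation whose parameters are the sums of theirs.

We use the standard derivative formulas for Gaussian channels [15, 16]. The function $f$ is $C^1$ on the closed quadrant, with $\partial_sf=x$ and $\partial_bf=u$. In the open quadrant, its second derivative in direction $(\alpha,\beta)$ is
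$$-\tfrac1nE\operatorname{tr}(\Delta C\Delta C),\qquad\Delta=\operatorname{diag}(\alpha I_n,\beta I_m).\tag{9}$$
In particular, $f$ is concave. Also,
$$\Phi(s,0)=1+s,\qquad\Phi(s,b)\le(1+s)(1+Pb)^\kappa,\qquad\partial_s\Phi=x\Phi\ge1.\tag{10}$$
The second relation follows from $I(X;Y,V)\le I(X;Y)+I(U;V)$. The third follows from $\frac n2\log(2\pi e/\Phi)=h(X|O_{s,b})\le\frac n2\log(2\pi ex)$.

Measure the nonlinearity of the encoder by
$$r(s,b)=\tfrac1n\min_{A,B}E|U-AX-B|^2,$$
where the matrix $A$ and the vector $B$ may depend on $O_{s,b}$. The posterior of $X$ has a density, so $C_X$ is invertible, and the minimizer has $A=C_{UX}C_X^{-1}$. Observations with smaller parameters are degraded versions of $O_{s,b}$, so $r$ is nonincreasing in each argument.

**Lemma 6.** Along any line $t\mapsto(s_0+t,\ b_0-\varepsilon t)$ in the open quadrant, with $\varepsilon\ge0$,
$$\text{(i)}\ \ -f''\ge(f'+\varepsilon r)^2,\qquad\qquad\text{(ii)}\ \ -f''\ge\frac{(f')^2}{\max(1,\kappa)}.$$

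For $\varepsilon=0$, part (i) says that $\Phi$ is concave in $s$. This is a form of Costa's entropy power inequality [17].

*Proof.* Take $\Delta=\operatorname{diag}(I_n,-\varepsilon I_m)$ and $J=C_X^{1/2}A^\top AC_X^{1/2}$. Then $\|C_{UX}\|_F^2=\operatorname{tr}(C_XJ)$. Since $C_U\succeq AC_XA^\top\succeq0$, we also have $\|C_U\|_F\ge\|J\|_F$. Hence
$$\operatorname{tr}(\Delta C\Delta C)=\|C_X\|_F^2-2\varepsilon\|C_{UX}\|_F^2+\varepsilon^2\|C_U\|_F^2\ge\|C_X-\varepsilon J\|_F^2\ge\tfrac1n\big(\operatorname{tr}(C_X-\varepsilon J)\big)^2.$$
Now $\frac1nE\operatorname{tr}J=u-r$ and $f'=x-\varepsilon u$. So (9) and Jensen's inequality give (i).

The matrix $C^{1/2}\Delta C^{1/2}$ has at most $n$ positive and at most $m$ negative eigenvalues. Its squared trace is therefore at most $\max(n,m)$ times its squared Frobenius norm. Jensen's inequality now gives (ii). ∎

## 5. The structure of optimal encoders

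Write $L=L_1$ and $s_*=s_1+2$.

**Proposition 7.** Suppose that $x_n(s_1,b_1)\to D_1^*$. Then
$$x_n(s,b_1)\to\frac1{L+s}\qquad\text{for all }s\ge s_1.\tag{11}$$
Moreover, there are a subsequence and a probability measure $\nu$ on $[0,L/b_1)$ such that
$$\nu(\{0\})\ge1-\theta,\qquad\int\frac{d\nu(\lambda)}{L-b_1\lambda}\le1,\qquad\int\frac{\lambda\,d\nu(\lambda)}{L-b_1\lambda}\le\kappa P,\tag{12}$$
and, along the subsequence, for all $s,b\ge0$,
$$\liminf_n x_n(s,b)\ge\int\frac{d\nu(\lambda)}{L+s+(b-b_1)\lambda}.\tag{13}$$
If $s\ge s_*$ and $b\ge b_1$, then $x_n(s,b)$ converges to the right side of (13).

*Proof.* By (10), $\Phi_n(s_1,b_1)\to L+s_1$ and $\partial_s\Phi_n(s_1,b_1)\to1$. The derivative $\partial_s\Phi_n$ is at least one and is nonincreasing in $s$. So, for $s\ge s_1$,
$$\Phi_n(s,b_1)\to L+s,\qquad\partial_s\Phi_n(s,b_1)\to1.\tag{14}$$
This proves (11).

**Step 1: the encoder is asymptotically affine.** The functions $f_n(s_*,\cdot)$ are concave and uniformly Lipschitz. Pass to a subsequence along which $\Phi_n(s_*,\cdot)$ converges pointwise to a function $\psi$. Since $\log\psi$ is concave, $\psi$ has a finite left derivative at $b_1$.

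For $0\le t\le2$, let $\phi_n(t)=\Phi_n(s_1+t,\ b_1-\varepsilon t)$. By (10), for all sufficiently small $\varepsilon>0$ and all $n$,
$$\phi_n'=\Phi_n\cdot(x_n-\varepsilon u_n)\ge\tfrac12.$$
Lemma 6(i) and the monotonicity of $r_n$ give, on $(0,2)$,
$$-\phi_n''=\phi_n\cdot\big(-f_n''-(f_n')^2\big)\ge2\varepsilon r_n\phi_n'\ge\varepsilon\, r_n(s_*,b_1).$$
Consequently
$$\varepsilon\, r_n(s_*,b_1)\le2\phi_n(1)-\phi_n(0)-\phi_n(2).$$
By (10), $\phi_n(1)\le\Phi_n(s_*,b_1-\varepsilon)-1$. By (14), $\phi_n(0)\to\psi(b_1)-2$. Hence
$$\limsup_n r_n(s_*,b_1)\le\frac{2\psi(b_1-\varepsilon)-\psi(b_1)-\psi(b_1-2\varepsilon)}{\varepsilon}.$$
The right side tends to zero as $\varepsilon\downarrow0$, because the left derivative exists.

Let $O^1$ be an observation with parameters $(s_*,b_1)$, and let $A,B$ be the minimizing functions of $O^1$. We have shown that
$$E|U-AX-B|^2=o(n).\tag{15}$$
Put $\Lambda=A^\top A$, and let $\nu_n$ be its expected empirical eigenvalue distribution.

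**Step 2: better observations have nearly Gaussian posteriors.** Let $H$ consist of $O^1$ and further observations with independent noises. Let its total parameters be $(s,b)$, so that $s\ge s_*$ and $b\ge b_1$.

Compare the true law of $(X,H)$ with the following reference law. The observation $O^1$ keeps its marginal. Given $O^1$, the vector $X$ is $\mathcal N(E[X|O^1],\,I/(L+s_*))$. The further observations are generated with $AX+B$ in place of $U$. The relative entropy of the true law with respect to this one is
$$\frac n2\Big[\log\frac{\Phi_n(s_*,b_1)}{L+s_*}-1+(L+s_*)\,x_n(s_*,b_1)\Big]+\frac{b-b_1}2E|U-AX-B|^2.$$
This is $o(n)$ by (14) and (15).

Under the reference law, $X$ given $H$ is Gaussian with covariance
$$\Gamma=\big((L+s)I+(b-b_1)\Lambda\big)^{-1}.$$
By the chain rule, the expected relative entropy between the two posteriors is also $o(n)$.

Let $C_X=\operatorname{Cov}(X|H)$ under the true law, and let $\mu_i$ be the eigenvalues of $\Gamma^{-1/2}C_X\Gamma^{-1/2}$. By the Gaussian maximum entropy property, the relative entropy between the posteriors is at least $\frac12\sum_i(\mu_i-1-\log\mu_i)$. For each $\delta>0$ there is a constant $c_\delta$ with $|\mu-1|\le\delta+c_\delta(\mu-1-\log\mu)$ for all $\mu>0$. Therefore, in trace norm,
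$$E\big\|\Gamma^{-1/2}C_X\Gamma^{-1/2}-I\big\|_1=o(n).\tag{16}$$
Since $\Gamma\preceq I$, it follows that $E\|C_X-\Gamma\|_1=o(n)$.

Apply this with $H=O^1$. For every fixed $M$,
$$\frac1{L+s_*}\int\min(\lambda,M)\,d\nu_n\le\tfrac1nE\operatorname{tr}(AC_XA^\top)+o(1)\le\kappa P+o(1).$$
So $(\nu_n)$ is tight. Pass to a subsequence with a weak limit $\nu$ on $[0,\infty)$. Since $\operatorname{rank}\Lambda\le\theta n$, we have $\nu(\{0\})\ge1-\theta$. Taking traces in $E\|C_X-\Gamma\|_1=o(n)$ for general $H$ proves the last assertion of the proposition.

**Step 3: two independent observations find the same linear part.** Now fix arbitrary $s,b\ge0$, and let $O^0$ have parameters $(s,b)$. With $S=\operatorname{diag}(s_*I_n,b_1I_m)$, let
$$O^i=S^{1/2}Z+N^i\qquad(i=1,2),$$
all noises being independent. Put $H=(O^0,O^1,O^2)$, $e=Z-E[Z|H]$ and $C=\operatorname{Cov}(Z|H)$. Let $A_i=A(O^i)$, and define
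$$\gamma(\lambda)=\frac1{L+s+2s_*+(b+b_1)\lambda},\qquad\Gamma_i=\gamma(A_i^\top A_i),\qquad\Sigma_i=\binom{I}{A_i}\Gamma_i\binom{I}{A_i}^{\!\top}.$$

Below, *bounded* means bounded in operator norm by a constant independent of $n$. The function $(1+\lambda)\gamma(\lambda)$ is bounded, so $\binom I{A_i}\Gamma_i^{1/2}$ and $\Sigma_i$ are bounded.

By (15), $e$ differs from $\binom I{A_i}(X-E[X|H])$ by a vector of mean square $o(n)$. Also $E|e|^2=O(n)$. The Cauchy–Schwarz inequality gives
$$E\Big\|C-\binom I{A_i}C_X\binom I{A_i}^{\!\top}\Big\|_1=o(n).$$
Apply (16) to $H$, with $O^i$ in the role of $O^1$. We obtain
$$E\|C-\Sigma_i\|_1=o(n)\quad(i=1,2),\qquad\text{and hence}\qquad E\|\Sigma_1-\Sigma_2\|_F^2=o(n).\tag{17}$$

**Step 4: removing the two extra observations.** This is an argument of Cramér–Rao type. Let $\Pi$ be one of the coordinate projections $Z\mapsto X$ and $Z\mapsto U$. For a bounded Lipschitz function $g:\mathbb R\to\mathbb R$, put
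$$M_i=g(\Pi\Sigma_i\Pi^\top)\,\Pi,\qquad F_i=M_i\Sigma_iS^{1/2},\qquad F=E[F_1|X].$$
These matrices are bounded.

A Lipschitz function acts on symmetric matrices with the same Lipschitz constant in Frobenius norm, as one sees by expanding in the two eigenbases. Also, $F_1$ and $F_2$ are i.i.d. given $X$, so $E\|F_i-F\|_F^2=\frac12E\|F_1-F_2\|_F^2$. Thus (17) gives
$$E\|M_1-M_2\|_F^2=o(n),\qquad E\|F_i-F\|_F^2=o(n).\tag{18}$$

Consider the estimation error $e^0=\Pi Z-E[\Pi Z|O^0]$ and the test vector
$$\xi=M_1e+F(N^1+N^2).$$
The noises $N^1,N^2$ are independent of $(X,O^0)$. Both $M_1$ and $e^0-\Pi e$ are functions of $H$. Hence
$$E\langle e^0,\xi\rangle=E\operatorname{tr}(M_1C\Pi^\top)=E\operatorname{tr}(M_1\Sigma_1\Pi^\top)+o(n).\tag{19}$$

Next we compute $E|\xi|^2$. Neither $M_1$ nor $F$ depends on $N^2$. By Bayes' formula, the Jacobian of $e$ with respect to $N^2$ is $-CS^{1/2}$. Gaussian integration by parts, followed by (17) and (18), gives
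$$E\langle M_1e,FN^2\rangle=-E\operatorname{tr}(F^\top M_1CS^{1/2})=-E\|F_1\|_F^2+o(n).$$
By symmetry, $E\langle M_2e,FN^1\rangle$ has the same value. In this last expression we may replace $M_2$ by $M_1$ at cost $o(n)$, because (17) and (18) give
$$E|(M_1-M_2)e|^2=E\operatorname{tr}\big((M_1-M_2)C(M_1-M_2)^\top\big)=o(n).$$
Finally, $E|F(N^1+N^2)|^2=2E\|F_1\|_F^2+o(n)$. Collecting terms,
$$E|\xi|^2=E\operatorname{tr}(M_1\Sigma_1M_1^\top)-2E\operatorname{tr}(M_1\Sigma_1S\Sigma_1M_1^\top)+o(n).\tag{20}$$

Insert (19) and (20) into $E|e^0|^2\ge2E\langle e^0,\xi\rangle-E|\xi|^2$. To evaluate the traces, use the singular value decomposition of $A_1$ and the identity
$$\Sigma_1S\Sigma_1=\binom I{A_1}\Gamma_1\big(s_*I+b_1A_1^\top A_1\big)\Gamma_1\binom I{A_1}^{\!\top}.$$
Write
$$d(\lambda)=\frac1{\gamma(\lambda)}-2(s_*+b_1\lambda)=L+s+(b-b_1)\lambda.$$
The two choices of $\Pi$ give, respectively,
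$$x_n(s,b)\ge\int(2w-w^2d)\,d\nu_n+o(1),\qquad w(\lambda)=g(\gamma(\lambda))\,\gamma(\lambda),\tag{21}$$
$$u_n(s,b)\ge\int\lambda\,(2w-w^2d)\,d\nu_n+o(1),\qquad w(\lambda)=g(\lambda\gamma(\lambda))\,\gamma(\lambda).\tag{22}$$

Both $\gamma(\lambda)$ and $\lambda\gamma(\lambda)$ have nonvanishing derivatives. So, in either case, every compactly supported Lipschitz function $w$ on $[0,\infty)$ arises from some $g$. For such $w$, let $n\to\infty$, which replaces $\nu_n$ by $\nu$ and the left sides by their lower limits. By approximation in $L^2(\nu)$, the limiting inequalities hold for all bounded Borel $w$ with bounded support.

Take $(s,b)=(0,0)$, where $x_n=1$. Use $w=t\,1_{[L/b_1,M]}$ in (21). On this interval $d\le0$, so $2t\,\nu([L/b_1,M])\le1$ for all $t$ and $M$. Hence $\nu$ is carried by $[0,L/b_1)$.

On $[0,L/b_1)$ we have $d>0$ for every $(s,b)$. Take $w=\min(1/d,t)$ there, so that $2w-w^2d\ge w$, and let $t\to\infty$. Then (21) gives (13). At $(s,b)=(0,0)$, (21) and (22) give the two integral bounds in (12). ∎

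## 6. Proofs of the theorems

### Proof of Theorem 1

*Sufficiency.* Let $c$ be the common value of $L_k/(1+\tau b_k)$, with $\tau=0$ if $\kappa<1$. Then $c\ge1$, because $L_k\ge1$ always and $L_k\ge1+\kappa Pb_k$ when $\kappa\ge1$. Apply Proposition 5 with $c'=c$ and $p=0$. We have $a_k=1/D_k^*$, and also $a_k'=a_k$ if $\kappa<1$. So (3) and (4) hold, and $D_k=D_k^*$.

*Necessity.* Relabel so that $b_1$ is smallest, and apply Proposition 7 to receiver 1. Apply (11) to receiver $k$ as well. For all large $s$,
$$\int\frac{d\nu(\lambda)}{s+L_1+(b_k-b_1)\lambda}=\frac1{s+L_k}.$$
Expand in powers of $1/s$. Under $\nu$, the bounded variable $L_1+(b_k-b_1)\lambda$ has mean $L_k$ and variance zero.

If all $b_k$ are equal, then so are all $L_k$, and $\tau=0$ works. Otherwise $\nu$ is a point mass at some $\lambda$. Put $\tau=\lambda/(L_1-b_1\lambda)$. Then $L_k=(L_1-b_1\lambda)(1+\tau b_k)$ for all $k$. By (12), $\tau\le\kappa P$, and $\tau=0$ if $\kappa<1$. ∎

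### Proof of Theorem 2

*Converse.* Let $\lambda\sim\nu$ and $z=\lambda/(L-b_1\lambda)$. Since $1/(L-b_1\lambda)=(1+b_1z)/L$, the two integral bounds in (12) give $Ez\le\theta\tau_*$. The law of $z$ is therefore $(1-\theta)\delta_0+\theta\mu$, where $\mu$ is a probability measure with mean at most $\tau_*$.

The right side of (13) equals $E\,\eta(z)$, where
$$\eta(z)=\Big(s+L\frac{1+bz}{1+b_1z}\Big)^{-1}.$$
For $b\ge b_1$, this is the reciprocal of a positive, concave, nondecreasing function. So $\eta$ is convex and nonincreasing. Jensen's inequality gives
$$E\,\eta(z)\ge(1-\theta)\eta(0)+\theta\eta(\tau_*)=D^\circ(s,b).$$

*Achievability.* In Proposition 5 take $\tau=\tau_*$, $c=L/(1+\tau_*b_1)$, $c'=L$ and $p=0$. The definition of $\tau_*$ gives (3), and the resulting distortion is $D^\circ$. Condition (4) reads
$$(s+\bar L(b))^\theta(s+L)^{1-\theta}\le(1+s)(1+Pb)^\kappa.\tag{23}$$
It holds with equality at $(s_1,b_1)$.

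For $b\ge b_1$, put $y=P(b-b_1)/(1+Pb_1)$. Since $\tau_*\le\kappa P/\theta$ and $\kappa/\theta\ge1$,
$$\frac{s_1+\bar L(b)}{s_1+L}\le\frac{\bar L(b)}L=1+\frac{\tau_*(b-b_1)}{1+\tau_*b_1}\le1+\frac\kappa\theta y\le(1+y)^{\kappa/\theta}.$$
This proves (23) at $(s_1,b)$. Because $\bar L(b)\ge L\ge1$, the ratio of the left side of (23) to the right side is nonincreasing in $s$. So (23) holds for all $s\ge s_1$. ∎

### Proof of Theorem 3

Part (b) follows from Theorem 1 and the intermediate value theorem in $\tau$. In part (c), the lower bound is Theorem 2. The code in its proof attains this bound, since for $\kappa\ge1$ condition (23) at receiver 2 is just $\bar L(b_2)\le L_2$.

In part (a), the assumptions $L_2<L_1$ and $b_1<b_2$ force $s_1>s_2$. By (10), monotonicity in $b$ and concavity of $\Phi$ in $s$,
$$\frac1{x(s_1,b_1)}\le\Phi(s_1,b_2)\le\Phi(s_2,b_2)\big(1+(s_1-s_2)x(s_2,b_2)\big)\le\frac{1+(s_1-s_2)x(s_2,b_2)}{D_2^*}.$$
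This is the converse.

For achievability, use the layered scheme of [1, Section V-B], with Costa parameter 1, common-layer power fraction $t^{-1/\kappa}$, and refinement sent to receiver 1. Put $\chi_k(t)=1/(tD_k^*)-1-s_k$. Whenever $t\ge1$ and $\chi=\min(\chi_1,\chi_2)\ge0$, that scheme achieves
$$D_2=\frac1{1+s_2+\chi},\qquad D_1=\frac1{t(1+s_1+\chi)}.$$

The difference $\chi_1-\chi_2$ is decreasing in $t$. It is positive at $t=1$, and it is negative at $t=(1+Pb_1)^\kappa$, where $\chi_1=0<\chi_2$. Let $t_0$ be its zero. For $1\le t\le t_0$ we have $\chi=\chi_2>0$, and hence
$$D_2=tD_2^*,\qquad D_1=\frac{D_2^*}{1+(s_1-s_2)D_2}.$$
At $t=t_0$ we also have $\chi=\chi_1$, so $D_1=D_1^*$. These points trace the entire Pareto boundary of the stated region. ∎

### Proof of Theorem 4

*Achievability.* Let
$$c(b)=\frac{(1+Pb)^\kappa}{(1+\tau b)(1+pb)^{\kappa-1}}.$$
The function $z\mapsto z/(1+zb)$ is concave, and $\tau+(\kappa-1)p=\kappa P$. So the derivative of $\log c(b)$ is nonnegative, and $1\le c(b_1)\le c(b_2)$. Proposition 5 therefore applies with $c=c(b_1)$ and $j=2$, and it gives (2).

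*First endpoint.* This is Theorem 2.

*Second endpoint.* Suppose that $x_n(0,b_2)\to D_2^*$. By (10), $f_n(0,b_2)\to\kappa\log(1+Pb_2)$.

Linear estimation gives $u_n(0,b)\le\kappa P/(1+Pb)$. Hence $\kappa\log(1+Pb)-f_n(0,b)$ is nonnegative and nondecreasing in $b$, so it tends to zero throughout $[0,b_2]$. By concavity, the derivatives converge at the interior point $b_1$:
$$u_n(0,b_1)\to\frac{\kappa P}{1+Pb_1}.$$

By Lemma 6(ii), $e^{f_n/\kappa}$ is concave on the segment from $(0,b_1)$ to $(\delta,0)$, for any $\delta>0$. Its tangent at the first point gives
$$(1+\delta)^{1/\kappa}\le e^{f_n(0,b_1)/\kappa}\Big(1+\frac{\delta\,x_n(0,b_1)-b_1u_n(0,b_1)}\kappa\Big).$$
Letting $n\to\infty$ yields
$$(1+\delta)^{1/\kappa}\le1+\frac{\delta(1+Pb_1)D_1}\kappa.$$
Letting $\delta\downarrow0$ yields $D_1\ge1/(1+Pb_1)$. This value is attained by (2) at $p=P$, which is the systematic scheme of [4]. ∎

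## 7. What remains open

The complete two-receiver region is not determined in case (c) of Theorem 3, or when $\kappa<1$ and $L_2>L_1$. In particular, I do not claim that the interior points of (2) are optimal. The binary Hamming problem of [1] is not treated here.
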